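# Functionals of normalized random measures, the Markov–Krein identity and completely monotone jumps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the law of every mean of a normalized completely random measure whose Lévy density is completely monotone. This class contains the Dirichlet, weighted gamma, stable, generalized gamma and inverse Gaussian models and, given latent variables, their posteriors. At total mass $\theta$, the law of the mean is a gamma$(2,\theta)$ mixture of probability measures that do not depend on $\theta$. These measures are read off from the root of one scalar equation. We obtain a Markov–Krein identity for the whole class and distribution formulae with non-negative integrands. Means, quantiles and monotone M-functionals are represented as functions of two independent variables. Conversely, among homogeneous measures the representation holds only if the Lévy density is completely monotone.

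*AMS subject classifications.* Primary 60G57; secondary 60E07, 62G05.

*Keywords.* Complete Bernstein function, Dirichlet process, Markov–Krein identity, normalized random measure, random mean.

## 1. Introduction

Let $\mu$ be a completely random measure on a Polish space $\mathcal Y$ with total mass $T\in(0,\infty)$, and let $P=\mu/T$. Cifarelli and Regazzini (1990) began the study of the exact law of the mean
$$P(g)=\int_{\mathcal Y}g(y)\,P(dy).$$
If $\mu$ is a gamma process with shape $\theta H$, then $P$ is a Dirichlet process. The law of $P(g)$ is then determined by the Markov–Krein identity
$$\mathbb E\,(z-P(g))^{-\theta}=\exp\Big(-\theta\int\log(z-g)\,dH\Big),\qquad \operatorname{Im}z>0 \tag{1}$$
[see Diaconis and Kemperman (1996) and Kerov (1998)]. Tsilevich (1997) found a companion identity for the two-parameter Poisson–Dirichlet process. James (2003) extended (1) to transforms of every order by means of beta-gamma processes. Following Tsilevich, Vershik and Yor (2001), he closed by asking for a clearer counterpart for more general $P$.

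Formulae valid for all completely random measures are given by James (2002), Regazzini, Lijoi and Prünster (2003) and James, Lijoi and Prünster (2010). They describe the law through transforms and oscillatory inversion integrals. As far as we know, structural descriptions for arbitrary $g$ have been limited to the Dirichlet and two-parameter processes and their close relatives. Related works include James, Lijoi and Prünster (2008), Devroye and James (2011), Pitman (2018), Gaffi, Lijoi and Prünster (2025) and Dolera and Favaro (2026).

### 1.1 Preliminaries and outline

We treat all measures whose jumps are scale mixtures of exponential variables. Let $\Pi$ be a measure on $\mathcal Y\times(0,\infty)$ of infinite total mass such that $\int\min(1,s)\,\Pi(dy,ds)<\infty$. For $\theta>0$, let $(y_i,s_i)$ be the points of a Poisson process with intensity $\theta\Pi$, and let $e_i$ be independent standard exponential variables. Put
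$$\mu_\theta=\sum_i e_is_i\delta_{y_i},\qquad T=\mu_\theta(\mathcal Y),\qquad P_\theta=\mu_\theta/T.$$
For $f\ge0$,
$$\mathbb E\,e^{-\mu_\theta(f)}=\exp\Big(-\theta\int\frac{sf(y)}{1+sf(y)}\,\Pi(dy,ds)\Big). \tag{2}$$
The Lévy intensity of $\mu_\theta$ is $\theta\,dx\int s^{-1}e^{-x/s}\,\Pi(dy,ds)$. By Bernstein's theorem, this is the general completely monotone Lévy density.

A real or complex measurable function $g$ is called *admissible* if $\int\min(1,s|g|)\,d\Pi<\infty$. This says exactly that $\mu_\theta(|g|)<\infty$ almost surely. No moment condition is imposed.

In the homogeneous case $\Pi=H\otimes\tau$, with $H$ a probability measure, we write $\psi(u)=\int su(1+su)^{-1}\tau(ds)$. The choices $\psi(u)=\log(1+u)$, $u^\alpha$ and $(1+u)^\alpha-1$, with $0<\alpha<1$, give the gamma, stable and generalized gamma processes.

Let $\mathbb H$ be the open upper half-plane and let $g$ be real and admissible. We show that for $v>0$ and $z\in\mathbb H$ the equation
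$$\int\frac{s(z-g)}{w+s(z-g)}\,d\Pi=v \tag{3}$$
has exactly one root $w=w_v(z)$ in $\mathbb H$. In the homogeneous case it reads $\int\psi((z-g)/w)\,dH=v$. We then show that
$$\int\frac{\lambda_v(dx)}{z-x}=\frac1v\int\frac{s}{w_v(z)+s(z-g)}\,d\Pi \tag{4}$$
defines a probability measure $\lambda_v$. With $\mathcal L$ denoting the law, our main result is
$$\mathcal L(P_\theta(g))=\int_0^\infty\lambda_v\;\theta^2ve^{-\theta v}\,dv\qquad\text{for every }\theta>0. \tag{5}$$

Several earlier ideas are involved.

- We solve (3) by the Denjoy–Wolff method that Belinschi and Bercovici (2007) use in free probability.
- Kuznetsov (2018) linked subordinators with completely monotone jumps to free convolution semigroups.
- For a fixed real $\sigma$, the curve $v\mapsto1/w_v(\sigma)$ is, after a rotation, the spine of the Lévy process $\theta\mapsto\mu_\theta(\sigma-g)$. It was studied by Kwaśnicki (2019), following Rogers (1983), and formula (13) below is close to his formulae for Wiener–Hopf factors.

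The main new point is the dependence on $\sigma$. The angle of the spine need not be monotone in $\sigma$, but its integral in $v$ always is. This turns a contour integral into the mixture (5), and it accounts for the shape parameter $2$.

Section 2 solves (3), and Section 3 constructs $\lambda_v$. Section 4 proves (5) and derives its consequences. Section 5 treats scaled laws and posteriors. Section 6 shows that (5) characterizes complete monotonicity.

## 2. Some results for the basic equation

Let $D$ be an open half-plane whose boundary contains $0$, and let $f$ be admissible with values in $D$. Write $\zeta=sf(y)$ and
$$J_f(w)=\int\frac{\zeta}{w+\zeta}\,d\Pi,\qquad w\in D.$$
If $d$ is the distance from $w$ to $\partial D$, then $|w+\zeta|\ge d$. Hence
$$\Big|\frac{\zeta}{w+\zeta}\Big|\le\min\Big(\frac{|\zeta|}d,\;1+\frac{|w|}d\Big), \tag{6}$$
and $J_f$ is holomorphic on $D$.

**Proposition 2.1.** *Let $v>0$.*

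(i) *The equation $J_f(w)=v$ has exactly one root $w_v(f)$ in $D$, and this root is simple. It is the limit of the iterates of $F(w)=wJ_f(w)/v$ from any point of $D$.*

(ii) *The root does not depend on the choice of $D$, and $w_v(cf)=c\,w_v(f)$ for complex $c\ne0$.*

(iii) *Suppose that $v_n\to v$ and $f_n\to f$ pointwise, where the $f_n$ take values in $D$ and are dominated by an admissible function. Then $w_{v_n}(f_n)\to w_v(f)$.*

**Proof.** Since $J_{cf}(cw)=J_f(w)$, we may take $D=\{\operatorname{Re}w>0\}$. The identity $w\zeta/(w+\zeta)=(w^{-1}+\zeta^{-1})^{-1}$ shows that $F$ maps $D$ into itself.

Suppose that $F$ has no fixed point. By Wolff's theorem [Shapiro (1993, Chapter 5)], there is a boundary point $p$ such that $F$ maps every horodisc at $p$ into itself. For all $x>0$, this gives $\operatorname{Re}F(x)\ge x$ if $p=\infty$, and $|F(p+x)-p|\le x$ if $p$ is finite. Each case is impossible.

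- For $p=\infty$, the bound $|\zeta/(x+\zeta)|\le\min(1,|\zeta|/x)$ gives $F(x)/x\to0$ as $x\to\infty$.
- For $p=0$, the real part of $\zeta/(x+\zeta)$ is positive and tends to $1$ as $x\downarrow0$. Since $\Pi$ is infinite, Fatou's lemma gives $\operatorname{Re}F(x)/x\to\infty$.
- For imaginary $p\ne0$, Fatou's lemma gives
$$\liminf_{x\downarrow0}\operatorname{Re}F(p+x)\ge\frac1v\int\frac{|p|^2\operatorname{Re}\zeta}{|p+\zeta|^2}\,d\Pi>0 .$$

So $F$ has a fixed point $w$. The last display also shows that $F$ is not an automorphism of $D$. By the Schwarz lemma, $w$ is unique, attracts every orbit, and satisfies $|F'(w)|<1$. Since $F'(w)=1+wJ_f'(w)/v$, the root is simple. This proves (i).

If $f$ takes values in two half-planes, the iterates from a common point converge to both roots. Together with the scaling identity, this gives (ii). In (iii), the bound (6) shows that $J_{f_n}\to J_f$ locally uniformly, and Hurwitz's theorem applies. ∎

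If $f>0$, then $J_f$ is a decreasing bijection of $(0,\infty)$. So $w_v(f)$ is positive and increases with $f$. We put $\kappa_v=w_v(1)$.

From now on $g$ is real and admissible, and
$$\zeta=s(z-g),\qquad w_v(z)=w_v(z-g).$$
By the implicit function theorem, $w_v(z)$ is holomorphic in $z\in\mathbb H$ and smooth in $v$. Taking imaginary parts in $vw=\int w\zeta(w+\zeta)^{-1}d\Pi$ gives
$$v\operatorname{Im}w=\int\frac{|\zeta|^2\operatorname{Im}w+|w|^2\operatorname{Im}\zeta}{|w+\zeta|^2}\,d\Pi .$$
Therefore $w=w_v(z)$ satisfies
$$\int\frac{|\zeta|^2}{|w+\zeta|^2}\,d\Pi\le v. \tag{7}$$
This inequality selects the correct root when $z$ is real. Call $\sigma\in\mathbb R$ *regular* if $\Pi\{g\ne\sigma\}=\infty$. In the homogeneous case every $\sigma$ is regular unless $g$ is $H$-almost surely constant.

**Proposition 2.2.** *Let $\sigma$ be regular. Exactly one $w=w_v(\sigma)\in\overline{\mathbb H}\setminus\{0\}$ satisfies (3) and (7) with $z=\sigma$. Moreover, $w_v(z)\to w_v(\sigma)$ as $z\to\sigma$ in $\mathbb H$.*

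**Proof.** Let $z_n\to\sigma$, and pass to a subsequence along which $w_n=w_v(z_n)$ tends to some $w\in\overline{\mathbb H}\cup\{\infty\}$. Put $\zeta_n=s(z_n-g)$ and $b_n=\zeta_n/(w_n+\zeta_n)$. Then $\int b_n\,d\Pi=v$ and $\int|b_n|^2d\Pi\le v$.

If $w=0$, then $b_n\to1$ on $\{g\ne\sigma\}$, which contradicts Fatou's lemma. So we may assume that $|w_n|\ge2\delta>0$. Let $\zeta=s(\sigma-g)$. The set $\{\zeta=-w\}$ is null, because $|b_n|\to\infty$ there. Hence $b_n\to b=\zeta/(w+\zeta)$ almost everywhere, where $b=0$ if $w=\infty$.

Put $\zeta^*=s(|g|+\sup_n|z_n|)$. On $\{\zeta^*\le\delta\}$ we have the integrable bound $|b_n|\le\zeta^*/\delta$. The complement has finite measure, and there the $L^2$ bound gives uniform integrability. Thus $\int b\,d\Pi=v$ and $\int|b|^2d\Pi\le v$. In particular $w\neq\infty$.

It remains to prove uniqueness. Let $w\ne w'$ be two solutions, with corresponding functions $b$ and $b'$. Integrating the identity $w'b'-wb=(w'-w)bb'$ gives $\int bb'\,d\Pi=v$. Therefore
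$$\int|b-\overline{b'}|^2\,d\Pi\le v+v-2v=0 .$$
It follows that $w=\overline{w'}$. Both points lie in $\overline{\mathbb H}$, so $w=w'$, a contradiction. ∎

## 3. Properties of the measures $\lambda_v$

Arguments of points of $\overline{\mathbb H}\setminus\{0\}$ are taken in $[0,\pi]$. With $w=w_v(z)$, define
$$\Theta_v(z)=v\arg w+\int\big[\arg(w+\zeta)-\arg w\big]\,d\Pi . \tag{8}$$
The integral converges because
$$|\arg(w+\zeta)-\arg w|\le\pi\min(1,|\zeta|/|w|). \tag{9}$$
We use Nevanlinna's criterion. A holomorphic function $C$ on $\mathbb H$ is the Cauchy transform of a probability measure if and only if $\operatorname{Im}C\le0$ and $iyC(iy)\to1$ as $y\to\infty$.

**Proposition 3.1.** *For each $v>0$ the following hold.*

(i) *There is a probability measure $m_v$ such that $\kappa_v/w_v(z)=\int(z-x)^{-1}m_v(dx)$.*

(ii) *Formula (4) defines a probability measure $\lambda_v=\lambda_v^g$, which is weakly continuous in $v$.*

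(iii) *For $z\in\mathbb H$,*
$$\int_0^v\arg w_a(z)\,da=\Theta_v(z)=v\int\arg(z-x)\,\lambda_v(dx). \tag{10}$$

(iv) *If $g\le g'$, then $\lambda_v^g$ is stochastically smaller than $\lambda_v^{g'}$.*

**Proof.** By Proposition 2.1, as $y\to\infty$,
$$\frac{w_v(iy)}{iy}=w_v(1+ig/y)\to\kappa_v .$$
This proves (i).

Let $C(z)$ be the right side of (4). Its integrand has negative imaginary part and modulus at most $s/(\operatorname{Im}w+s\operatorname{Im}z)$. So $C$ is holomorphic in $z$, continuous in $v$, and has $\operatorname{Im}C<0$. By dominated convergence,
$$iyC(iy)=\frac1v\int\frac{s\,d\Pi}{w_v(1+ig/y)+s(1+ig/y)}\to\frac1v\int\frac{s\,d\Pi}{\kappa_v+s}=1 .$$
This proves (ii).

For (iii), regard the right side of (8) as a function of independent variables $v,w,z$. The bound just used and (6) allow differentiation under the integral. The differential is
$$\arg w\;dv+\operatorname{Im}\Big[\frac{v-J_{z-g}(w)}{w}\,dw+\Big(\int\frac{s\,d\Pi}{w+\zeta}\Big)dz\Big].$$
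The coefficient of $dw$ vanishes at $w=w_v(z)$. Hence
$$d\Theta=\arg w_v(z)\,dv+v\operatorname{Im}\big(C(z)\,dz\big).$$
By (7), $\int|\zeta|^2(|w|+|\zeta|)^{-2}d\Pi\le v$, so $|w_v(z)|\to\infty$ as $v\downarrow0$. Then (9) gives $\Theta_v(z)\to0$, and the first equality in (10) follows.

The two sides of the second equality have the same differential in $z$. Along $z=iy$, $y\to\infty$, both tend to $v\pi/2$: for $\Theta_v$, use the first equality and $\arg w_a(iy)\to\pi/2$. So they are equal.

For (iv), suppose first that $g'-g$ is bounded, and put $g_t=g+t(g'-g)$. The coefficient of $dw$ again vanishes, so
$$\frac{\partial}{\partial t}\Theta_v^{g_t}(z)=-\operatorname{Im}\int\frac{s(g'-g)}{w+s(z-g_t)}\,d\Pi\ge0 .$$
Thus $\Theta_v^g\le\Theta_v^{g'}$. In general, apply this to $g+\min(g'-g,n)$ and let $n\to\infty$, using (10) and Proposition 2.1(iii). Finally, by (10),
$$\lim_{\varepsilon\downarrow0}\frac{\Theta_v(\sigma+i\varepsilon)}{\pi v}=\lambda_v((\sigma,\infty))+\tfrac12\lambda_v(\{\sigma\}),$$
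which gives the stochastic order. ∎

**Remark.** Differentiating (10) shows that the Cauchy transform of $\partial_v(v\lambda_v)$ is $w_v'/w_v$. So $\partial_v(v\lambda_v)$ and $m_v$ are paired by the Markov–Krein correspondence in the general form of Kerov (1998), where the first object need not be a positive measure.

**Proposition 3.2.**

(i) *If $\sigma$ is regular, then $\lambda_v(\{\sigma\})=0$ and*
$$\lambda_v((\sigma,\infty))=\frac{\Theta_v(\sigma)}{\pi v},$$
*where $\Theta_v(\sigma)$ is (8) evaluated at $z=\sigma$ and $w=w_v(\sigma)$.*

(ii) *Suppose that every $\sigma$ is regular and that $s\le K$ $\Pi$-almost everywhere, for some $K<\infty$. Then $\lambda_v$ has the continuous density $D_v/(\pi v)$, where*
$$D_v(\sigma)=\int\frac{s\operatorname{Im}w_v(\sigma)}{|w_v(\sigma)+s(\sigma-g)|^2}\,d\Pi . \tag{11}$$

**Proof.** By Proposition 2.2, (9) and dominated convergence, $\Theta_v(z)\to\Theta_v(\sigma)$ however $z$ approaches $\sigma$. By (10), an atom at $\sigma$ would make this limit depend on the direction of approach. This proves (i).

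For (ii), write
$$-v\operatorname{Im}C(z)=\int\frac{s(\operatorname{Im}w+s\operatorname{Im}z)}{|w+\zeta|^2}\,d\Pi .$$
At each point either $|w+\zeta|\ge|w|/2$ or $|\zeta|\ge|w|/2$. Hence (7) gives
$$\int\frac{s\,d\Pi}{|w+\zeta|^2}\le\frac4{|w|^2}\Big(\int s\,d\Pi+Kv\Big)<\infty .$$
Let $z\to\sigma$. If $w_v(\sigma)$ is real, this bound shows that $-v\operatorname{Im}C(z)\to0=D_v(\sigma)$. Otherwise the limit is $D_v(\sigma)$ by dominated convergence. So $\operatorname{Im}C$ extends continuously to the real line, and Stieltjes inversion completes the proof. ∎

## 4. Functionals of normalized random measures and the Markov–Krein identity

**Theorem 4.1.** *Let $g$ be admissible and $\theta>0$.*

(i) *If $g$ is bounded, then for $z\in\mathbb H$,*
$$\mathbb E\log(z-P_\theta(g))=\int_0^\infty\log\frac{w_v(z)}{\kappa_v}\;\theta e^{-\theta v}\,dv . \tag{12}$$
*The identity between the imaginary parts holds for every admissible $g$.*

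(ii) *The law of the mean is*
$$\mathcal L(P_\theta(g))=\int_0^\infty\lambda_v\;\theta^2ve^{-\theta v}\,dv .$$

(iii) *For regular $\sigma$,*
$$\Pr(P_\theta(g)>\sigma)=\frac\theta\pi\int_0^\infty e^{-\theta v}\arg w_v(\sigma)\,dv . \tag{13}$$

(iv) *Under the conditions of Proposition 3.2(ii), $P_\theta(g)$ has the density*
$$\sigma\mapsto\frac{\theta^2}\pi\int_0^\infty e^{-\theta v}D_v(\sigma)\,dv .$$

**Proof.** Let $e$ be a standard exponential variable independent of $\mu_\theta$. For admissible $f>0$ and $w>0$, formula (2) gives
$$\Pr(\mu_\theta(f)/e<w)=e^{-\theta J_f(w)}=\Pr(w_{e/\theta}(f)<w).$$
Hence
$$\mathcal L(\mu_\theta(f)/e)=\mathcal L(w_{e/\theta}(f)). \tag{14}$$

Let $|g|\le b$ and take a real $z>b$. By (14), the pairs
$$\Big(\log\frac{\mu_\theta(z-g)}e,\ \log\frac Te\Big)\qquad\text{and}\qquad\big(\log w_{e/\theta}(z-g),\ \log\kappa_{e/\theta}\big)$$
have the same marginal laws. In each pair, the difference of the coordinates lies between $\log(z-b)$ and $\log(z+b)$. When $X-Y$ is bounded, Fubini's theorem gives
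$$\mathbb E(X-Y)=\int\big[\Pr(X>x)-\Pr(Y>x)\big]\,dx .$$
So the two expected differences agree. This is (12) for real $z>b$.

By Proposition 2.1(ii), $w_v(z-g)$ is holomorphic on the connected domain $\Omega=\mathbb H\cup\{\operatorname{Re}z>b\}$ and avoids $(-\infty,0]$. The functions $\log(w_v/\kappa_v)$ have imaginary parts bounded by $\pi$, and they are bounded uniformly in $v$ at $z=b+1$. They are therefore locally bounded on $\Omega$, uniformly in $v$. Both sides of (12) are then holomorphic on $\Omega$, and (12) holds there.

For general $g$, take imaginary parts in (12) for the truncations $g_n=\max(-n,\min(g,n))$. We have $P_\theta(g_n)\to P_\theta(g)$ almost surely. Proposition 2.1(iii) and bounded convergence complete the proof of (i).

By (i), (10) and Fubini's theorem,
$$\mathbb E\arg(z-P_\theta(g))=\theta^2\int_0^\infty e^{-\theta v}\Theta_v(z)\,dv=\int_0^\infty\!\!\int\arg(z-x)\,\lambda_v(dx)\;\theta^2ve^{-\theta v}\,dv .$$
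The function $z\mapsto\int\arg(z-x)\,\nu(dx)$ determines a probability measure $\nu$ through its boundary values. This proves (ii).

For regular $\sigma$, statement (ii) and Proposition 3.2(i) show that $P_\theta(g)$ has no atom at $\sigma$. Letting $z\to\sigma$ in the imaginary part of (12) gives (iii). Statement (iv) follows from (ii) and Proposition 3.2(ii). ∎

Proposition 3.1(iv) carries the result over to nonlinear functionals. Let $h_\sigma$, $\sigma\in\mathbb R$, be admissible functions that are non-increasing in $\sigma$. Put
$$S(P)=\sup\{\sigma:P(h_\sigma)>0\}\in[-\infty,\infty].$$
The choice $h_\sigma=g_1-\sigma g_2$, with $g_2>0$, gives the ratio $P(g_1)/P(g_2)$. On $\mathcal Y=\mathbb R$, the choice $h_\sigma(y)=\chi(y-\sigma)$, with $\chi$ non-decreasing, gives quantiles, expectiles and Huber's functional.

**Theorem 4.2.** *Let $Q_v^g$ be the quantile function of $\lambda_v^g$. Let $G$ be gamma with shape $2$ and scale $1$, and let $U$ be uniform on $(0,1)$ and independent of $G$.*

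(i) *For every $\theta>0$,*
$$\mathcal L(P_\theta(g))=\mathcal L\big(Q^g_{G/\theta}(U)\big),\qquad \mathcal L(S(P_\theta))=\mathcal L\big(\sup\{\sigma:Q^{h_\sigma}_{G/\theta}(U)>0\}\big).$$

(ii) *For $\theta'<\theta$ and every Borel set $A$,*
$$\Pr(S(P_\theta)\in A)\le(\theta/\theta')^2\,\Pr(S(P_{\theta'})\in A).$$
*No smaller exponent is valid throughout the class, even for homogeneous $\Pi$ and $S(P)=P(B)$.*

(iii) *For all $\theta,\theta'>0$, the Kullback–Leibler divergence of $\mathcal L(S(P_\theta))$ with respect to $\mathcal L(S(P_{\theta'}))$ is at most $2\{\log(\theta/\theta')+\theta'/\theta-1\}$.*

**Proof.** The first identity in (i) restates Theorem 4.1(ii). Write $S=S(P_\theta)$, and let $S^*$ be the supremum in the second identity. By Proposition 3.1(iv), $Q^{h_\sigma}_{G/\theta}(U)$ is non-increasing in $\sigma$. Hence
$$\{S>\sigma\}\subset\{P_\theta(h_\sigma)>0\}\subset\{S\ge\sigma\},\qquad\{S^*>\sigma\}\subset\{Q^{h_\sigma}_{G/\theta}(U)>0\}\subset\{S^*\ge\sigma\}.$$
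The two middle events have the same probability. So the distribution functions of $S$ and $S^*$ agree at their common continuity points, which proves (i).

Thus $\mathcal L(S(P_\theta))$ is the image of $\mathcal L(G/\theta)$ under a Markov kernel that does not involve $\theta$. The inequalities in (ii) and (iii) hold for $G/\theta$, and a Markov kernel preserves them.

For sharpness, take $H(B)=1/2$ and $\psi(u)=u/(1+u)+\eta\log(1+u)$. As $\eta\downarrow0$, the gamma component tends to $0$ in probability, and its normalized mass on $B$ tends in law to a Bernoulli variable. So $\Pr(1/3<P_\theta(B)<2/3)$ tends to
$$p(\theta)=\Pr(X'/2<X<2X'),$$
where $X$ and $X'$ are independent sums of a Poisson$(\theta/2)$ number of standard exponential variables. We have $0<p(\theta)\le\theta^2/4$. An exponent $a<2$ would give $p(1)\le\theta^{-a}p(\theta)\to0$ as $\theta\downarrow0$, a contradiction. ∎

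**Remark.** Statement (i) is an analogue, for random means, of the representation of stable variables by Kanter (1975). When every $\sigma$ is regular, one draws $v=G/\theta$ and $U$ and solves $\Theta_v(\sigma)=\pi vU$, which is a monotone equation in $\sigma$. The series defining $\mu_\theta$ is never truncated.

Statement (iii) bounds the sensitivity of any one functional to the total mass, uniformly in $\Pi$. In contrast, Dirichlet process laws with different $\theta$ and the same non-atomic $H$ are mutually singular [Korwar and Hollander (1973)].

**Example.** Put $\varphi(\omega)=\big(\int(\omega-g)^\alpha dH\big)^{1/\alpha}$. For $\psi(u)=u^\alpha$, equation (3) gives $w_v=v^{-1/\alpha}\varphi$. Then $\lambda_v$ does not depend on $v$, and (4) reduces to the formula that goes back to Lamperti (1958),
$$\mathbb E\,\frac1{z-P_\theta(g)}=\frac{\int(z-g)^{\alpha-1}dH}{\int(z-g)^\alpha dH}.$$
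For the generalized gamma process, $\psi(u)=(1+u)^\alpha-1$, equation (3) becomes
$$w=(1+v)^{-1/\alpha}\,\varphi(z+w).$$
Here $s\le1$, so Theorem 4.1(iv) gives the density of every non-degenerate mean. The case $\alpha=1/2$ is the normalized inverse Gaussian process.

## 5. Scaled laws and posterior distributions

We first consider the laws obtained by weighting with a negative power of $T$, as in James (2002, 2003).

**Proposition 5.1.** *Let $q>0$ satisfy $\mathbb E\,T^{-q}<\infty$, and let $\mathbb E_q$ refer to the law of $\mu_\theta$ weighted by $T^{-q}/\mathbb E\,T^{-q}$. Then for admissible $g$ and $z\in\mathbb H$,*
$$\mathbb E_q\,(z-P_\theta(g))^{-q}=\int_0^\infty\Big(\int\frac{m_v(dx)}{z-x}\Big)^q\,\pi_q(dv),$$
*where $\pi_q$ is the probability measure with density proportional to $e^{-\theta v}\kappa_v^{-q}$.*

**Proof.** For $f>0$, formula (14) gives
$$\Gamma(1+q)\,\mathbb E\,\mu_\theta(f)^{-q}=\theta\int_0^\infty e^{-\theta v}w_v(f)^{-q}\,dv .$$
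Let $|g|\le b$ and $z>b$, and divide the case $f=z-g$ by the case $f=1$. This gives the claim for such $g$ and $z$. Continue analytically and remove the truncation as in Theorem 4.1. On $\mathbb H$, both integrands are bounded by $(\operatorname{Im}z)^{-q}$. ∎

For the gamma process and $q<\theta$, the weighted law is a beta-gamma process, under which $P_\theta$ is still Dirichlet. For the stable process the right side equals $\varphi(z)^{-q}$, which is the identity of Tsilevich (1997).

The class is also preserved by exponential tilting. By (2), weighting with $e^{-uT}$ replaces $\Pi$ by $\Pi^u$, the image of $(1+us)^{-1}\Pi(dy,ds)$ under $s\mapsto s/(1+us)$.

Now let $\Pi(dy,ds)=\tau_y(ds)H(dy)$ with $H$ non-atomic, and put $\rho_y(x)=\int s^{-1}e^{-x/s}\tau_y(ds)$. Suppose that a sample of size $n$ from $P_\theta$ has distinct values $Y_j^*$ with multiplicities $n_j$. James, Lijoi and Prünster (2009, Theorem 1) describe the posterior as follows. Draw $u>0$ from the density proportional to
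$$u^{n-1}\,\mathbb E[e^{-uT}]\prod_j\int_0^\infty x^{n_j}e^{-ux}\rho_{Y_j^*}(x)\,dx .$$
Given $u$, the measure $\mu_\theta$ is the tilted measure plus independent jumps at the points $Y_j^*$. These jumps have densities proportional to $x^{n_j}e^{-ux}\rho_{Y_j^*}(x)$.

**Proposition 5.2.** *Given $u$, draw independent variables $s_j$ with laws proportional to $s^{n_j}(1+us)^{-n_j-1}\tau_{Y_j^*}(ds)$, and put $b_j=s_j/(1+us_j)$. Conditionally on these variables, the posterior random measure has the form (2), with $\theta\Pi$ replaced by*
$$\theta\Pi^u(dy,ds)+\sum_j(n_j+1)\,\delta_{Y_j^*}(dy)\,s^{-1}1_{\{s<b_j\}}\,ds .$$
*Hence Theorem 4.1 and Theorem 4.2(i) give the conditional posterior laws of $P_\theta(g)$ and $S(P_\theta)$. The bound on $s$ in Proposition 3.2(ii) holds with $K=1/u$.*

**Proof.** Insert the definition of $\rho_y$ into the density of the $j$th jump. This exhibits the jump as a gamma variable with shape $n_j+1$ and scale $b_j$, where $s_j$ has the stated law. It remains to note that
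$$\log(1+bf)=\int_0^b\frac{sf}{1+sf}\,\frac{ds}s .$$
∎

## 6. Which random measures have such a representation?

In this section $\mu_\theta$ is any driftless homogeneous completely random measure with intensity $\theta\rho(dx)H(dy)$. We assume that $H$ is a non-atomic probability measure and that the Lévy measure $\rho$ is infinite. The exponent $\psi(u)=\int(1-e^{-ux})\rho(dx)$ is then an increasing concave bijection of $(0,\infty)$.

The measure $\rho$ has a completely monotone density exactly when $\psi$ is a complete Bernstein function. These functions form a convex cone that is closed under pointwise limits [Schilling, Song and Vondraček (2012, Chapter 6 and Corollary 7.6)].

**Theorem 6.1.** *The following statements are equivalent.*

(i) *The measure $\rho$ has a completely monotone density.*

(ii) *For every Borel set $B$ there is a probability kernel $(\lambda_v)_{v>0}$ such that $\mathcal L(P_\theta(B))=\int_0^\infty\lambda_v\,\theta^2ve^{-\theta v}dv$ for all $\theta>0$.*

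**Proof.** Theorem 4.1 shows that (i) implies (ii). Assume (ii). Then $\lambda_v$ is carried by $[0,1]$ for almost every $v$.

Let $H(B)=p\in(0,1)$ and $z>0$. Put
$$\Phi(r)=(1-p)\psi(rz)+p\psi(r(z+1)),\qquad r_v=\Phi^{-1}(v).$$
Writing $1/\mu_\theta(z+1_B)=\int_0^\infty e^{-r\mu_\theta(z+1_B)}dr$ and integrating by parts, we get
$$\mathbb E\,\frac{P_\theta(B)}{z+P_\theta(B)}=\theta p\int_0^\infty\psi'(r(z+1))e^{-\theta\Phi(r)}dr=\frac{\theta^2p}{z+1}\int_0^\infty\psi(r_v(z+1))e^{-\theta v}dv .$$
The boundary terms vanish because $p\psi(r(z+1))\le\Phi(r)$.

Put $y=1+1/z$. Uniqueness of Laplace transforms in $\theta$ and continuity in $z$ show that, for almost every $v$ and all $y>1$,
$$\psi(r_vz\,y)=\frac vp\int_{[0,1]}\frac{xy}{1-x+xy}\,\lambda_v(dx). \tag{15}$$
The right side is a complete Bernstein function of $y>0$.

Take sets with $p=1/n$, $n\ge2$, and fix a $v$ for which (15) holds for all of them. By monotonicity and concavity,
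$$\psi(r_vz)\le v\le(1-p+py)\,\psi(r_vz).$$
Hence $r_vz\to u:=\psi^{-1}(v)$ as $n\to\infty$. So the right sides of (15) converge to $\psi(uy)$ for $y>1$. They are increasing in $y$, so a subsequence converges on all of $(0,\infty)$, and its limit is a complete Bernstein function. By analyticity this limit equals $\psi(uy)$ for every $y>0$. This proves (i). ∎

The argument for (14) does not use complete monotonicity. It also shows that the simplest means, at a single total mass, determine the prior.

**Proposition 6.1.** *Let $P$ and $\tilde P$ be as in this section, with $\theta=1$, the same $H$, and exponents $\psi$ and $\tilde\psi$. Assume that $\int_1^\infty e^{-\psi(u)}u^{-1}du<\infty$. If $\mathcal L(P(B))=\mathcal L(\tilde P(B))$ for every $B$, then $\tilde\psi(u)=\psi(cu)$ for some $c>0$. In particular, the Dirichlet process is characterized within this class by its beta marginals.*

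**Proof.** Put $k=\log\psi^{-1}$ and let $H(B)=p\in(0,1)$. Let $A$ and $A'$ be independent exponential variables with rates $p$ and $1-p$. As in (14), with independent standard exponential variables $e$ and $e'$,
$$\mathcal L\big(k(A)-k(A')\big)=\mathcal L\Big(\log\frac e{e'}+\log\frac{1-P(B)}{P(B)}\Big).$$
For bounded continuous $F$,
$$\frac{\mathbb E\,F(k(A)-k(A'))}{p(1-p)}=\int_{\mathbb R}e^{-px}\int_{\max(0,-x)}^\infty F(k(a+x)-k(a))\,e^{-a}\,da\,dx .$$
The inner integral is continuous in $x$. By uniqueness of two-sided Laplace transforms, the laws of the variables $P(B)$ determine the law of $\Delta_x=k(e+x)-k(e)$ for every $x>0$.

For $0<x_1<x_2$ we have $\Delta_{x_2}\ge\Delta_{x_1}$. By Tonelli's theorem, these laws therefore determine
$$\int\big[\Pr(\Delta_{x_2}>t)-\Pr(\Delta_{x_1}>t)\big]dt=\mathbb E(\Delta_{x_2}-\Delta_{x_1})=\int_{x_1}^{x_2}e^x\int_x^\infty k'(a)e^{-a}\,da\,dx .$$
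The substitution $a=\psi(u)$ shows that this quantity is finite. It takes the same value for $\tilde k=\log\tilde\psi^{-1}$. Differentiating twice gives $k'=\tilde k'$, so $k-\tilde k$ is constant. ∎

## 7. Closing remarks

The classical proofs of (1) use the independence of $T$ and $P$, which is special to the gamma process. The argument here uses instead the fact that $w\zeta/(w+\zeta)$ stays in any half-plane through the origin that contains $w$ and $\zeta$. Theorem 6.1 shows that, for homogeneous measures, this reaches the exact limit of validity of (5).

The results have two limitations. First, the root of (3) is rarely elementary, although Proposition 2.1 gives a globally convergent iteration for it when $z\in\mathbb H$. Second, Theorem 4.2 couples all functionals through the same pair $(G,U)$ but reproduces only their marginal laws. Whether the joint law of several means is also a gamma mixture of laws free of $\theta$, with a larger shape parameter, is left open.
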